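\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=1.5in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\s}{\mathcal S}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\KKG}{\mathrm{KK}^{G}_{!,\infty}}
\newcommand{\KKtwo}{\mathrm{KK}^{G_2}_{!,\infty}}
\newcommand{\KKgr}{\widehat{\mathrm{KK}}{}^{G}_{!,\infty}}
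\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal K_2}
\newcommand{\cG}{\widehat{\mathcal K}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Comod}{\mathbf{Comod}}
\newcommand{\ev}{\operatorname{ev}}

\title{Graded bivariant $K$-theories for Real $C^*$-algebras\\ are equivalent to the ungraded ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every locally compact second countable group $G$, we prove that the $KK$- and $E$-categories of graded, Real or complex $G$-$C^*$-algebras are equivalent to their ungraded counterparts. In particular, Kasparov's graded category is triangulated. It follows that Datta's two fiber sequences of $K$-theory spectra come from fiber sequences of $C^*$-algebras in the graded bivariant category. We compute the associated endomorphisms for arbitrary algebras and give necessary and sufficient conditions for the sequences to split. We also identify the Dwyer-Kan localization of separable graded $C^*$-algebras at the graded $KK$- or $E$-equivalences.
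\end{abstract}

\tableofcontents

\section{Introduction}
This article concerns the role of gradings in bivariant $K$-theory. Graded $C^*$-algebras have been part of $KK$-theory since Kasparov's first paper on it (\cite{Kas81}), but the homotopy theory of the subject was developed for ungraded algebras. Haag (\cite{Haa}) and Meyer (\cite{Mey}) expressed the graded groups through $C_2$-equivariant ones by means of $\s=C_0(\R)$ with its even-odd grading. Building on ideas of Bunke-Duenzinger and on \cite{BL}, Datta (\cite{Dat}) turned this description into an $\infty$-category $\KKgr$ for graded, Real $G$-$C^*$-algebras. Here $!=\mathrm{se}$ gives $KK$-theory and $!=\mathrm{ex}$ gives $E$-theory. The objects of $\KKgr$ are the cofree $\s$-comodules in the ungraded category $\KKtwo$, where $G_2=G\times C_2$. It contains the ungraded category $\KKG$ as a full subcategory. Whether it is stable is left open in \cite[Remark 4.6]{Dat}.

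For a graded algebra $A$, write $A_u$ for the underlying ungraded algebra and put $A^\flat:=(A\hot Cl^{0,2})_u$. The main result of \cite{Dat} (Theorem 1.1 there, with its equivariant form in Section 5) provides, for compact $G$, two fiber sequences of spectra
\begin{equation}\label{eq:old}
\K^G(A_u)\to\K^{G_2}(A)\to\hat\K^G(A),\qquad
\hat\K^G(A)\to\K^{G_2}(A)\to\K^G(A^\flat).
\end{equation}
They are named after Atiyah-Bott-Shapiro (\cite{ABS}) and van Daele, and they split if $A$ is inner graded. The theorem also computes four composites of these maps on $\pi_0$ for unital $A$. Two of the four computations require $A$ to be complex or inner graded.

We show that all of this already happens before $K$-theory is applied: \emph{the graded algebra $A$ is itself the cofiber of a morphism $A_u\to A\rtimes C_2$ of trivially graded algebras}. The following theorem collects our results on the two sequences. Algebras are Real by default, and everything holds with the same proofs for complex algebras.

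\begin{thm}\label{thm:main}
Let $G$ be a locally compact second countable group and $!\in\{\mathrm{se},\mathrm{ex}\}$. Let $A$ be any graded $G$-$C^*$-algebra, with grading $\alpha_A$. Give $A_u$, $A^\flat$ and all crossed products the trivial grading.
\begin{enumerate}
\item The functor $\KKG\to\KKgr$ is a symmetric monoidal equivalence, whose inverse sends $A$ to $(\s\hot A)\rtimes C_2$. In particular, $\KKgr$ is stable and presentable.
\item There are natural fiber sequences in $\KKgr$
\begin{gather}
A_u\xrightarrow{\ \mathbf 1\ }A\rtimes C_2\xrightarrow{\ \mathbf 2\ }A,\tag{ABS}\\
A\xrightarrow{\ \mathbf 3\ }A\rtimes C_2\xrightarrow{\ \mathbf 4\ }A^\flat.\tag{vD}
\end{gather}
For compact $G$, the functor $\KKgr(\C,-)$ takes them to the sequences \eqref{eq:old}.
\item There is a natural morphism $\mathbf 1^\flat:A^\flat\to A\rtimes C_2$ such that, with $\hat\alpha$ denoting the dual action,
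\[
\mathbf 3\circ\mathbf 2=1-\hat\alpha,\qquad
\mathbf 2\circ\mathbf 3=1+\alpha_A,\qquad
\mathbf 4\circ\mathbf 1^\flat=1+\alpha_A^\flat,\qquad
\mathbf 1^\flat\circ\mathbf 4=1+\hat\alpha.
\]
\item The sequence \textup{(ABS)} splits if and only if some morphism $D\to A$ in $\KKtwo$, with $D$ trivially graded, becomes invertible in $\KKgr$. The sequence \textup{(vD)} splits if and only if there is such a morphism $A\to D$.
\item If either sequence splits, then the action of $C_2$ on the object $A\in\KKgr$ by the grading is trivial. The converse holds for each sequence whose connecting map lies in a group with no subgroup $\Z/2^\infty$, for example in a finitely generated group. This proviso cannot be omitted.
\end{enumerate}
\end{thm}

The four identities extend the four computations of \cite[Theorem 1.1]{Dat}; see Remark \ref{rem:compare}. At the prime $2$, Assertion 4 shows that innerness is necessary for a splitting, up to equivalence in $\KKtwo$ (Corollary \ref{cor:two}).

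Datta also proves that the functor from separable graded algebras to the graded bivariant category is not a Dwyer-Kan localization (\cite[Proposition 4.20]{Dat}). We determine the localization. This is needed for Assertion 5 above.

\begin{thm}\label{thm:DK}
Let $W$ be the class of homomorphisms of separable graded $G$-$C^*$-algebras which become invertible in $\KKgr$. The Dwyer-Kan localization at $W$ is $\Fun(BC_2,\mathrm{KK}^{G,\sep}_{!,\infty})$. Under Theorem \ref{thm:main}.1, its canonical functor to $\KKgr$ forgets the $C_2$-action.
\end{thm}

We now describe the relation to earlier work. The description of graded $K$-groups as relative ungraded $K$-groups goes back to Karoubi (\cite{Kar}). Haag obtained bivariant long exact sequences relating the graded and the $C_2$-equivariant theory. Aretz and Stehouwer (\cite{AS}) construct non-equivariant sequences of the type \eqref{eq:old} for Banach algebras. These results compute invariants of $A$, whereas Theorem \ref{thm:main} identifies $A$ itself. Meyer and Nest observe in \cite[Section 2.1]{MN} that their construction of cones fails for graded algebras, and state that the graded Kasparov category is not triangulated. Corollary \ref{cor:tri} corrects the latter statement: cones exist, because source and target may first be replaced by equivalent ungraded algebras.

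Our proof of Assertion 1 combines a transfer for the group $C_2$ with two classes $e:\C\to\s$ and $d:\s\to\C$. We extract these classes from Datta's calculation of $\hat K_0(\s)$. Explicit cycles with the same properties are used by Burgstaller (\cite[Lemma 4.1]{Bur}) to present graded $KK$-theory by generators and relations. For Kasparov's category we also give a second proof, which uses only equivariant Bott periodicity and descent.

\subsection{Organization of the article}
Section 2 states the results of \cite{Dat} that we use and carries out some calculations with bimodules. Section 3 proves Theorem \ref{thm:main}.1, and Section 4 proves Theorem \ref{thm:DK}. The other assertions of Theorem \ref{thm:main} are proved in Section 5. Section 6 treats the classical categories and deduces universal coefficient and K\"unneth theorems for graded algebras.

\section{Background on the bivariant $K$-categories, and some calculations}

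\begin{notn}
We fix $G$ and $!$ and abbreviate
\[
\cK:=\KKG,\qquad \cE:=\KKtwo,\qquad \cG:=\KKgr.
\]
Expressions such as $\cK(D,D')$ denote mapping spectra, and equalities of morphisms are meant in the homotopy category. Tensor products are maximal; for $!=\mathrm{se}$ one may equally use minimal ones. The algebra $Cl^{0,1}$ has an odd Real generator $\varepsilon=\varepsilon^*$ with $\varepsilon^2=1$, and $Cl^{1,0}$ has an odd Real generator $f=-f^*$ with $f^2=-1$. Their unit maps are $\iota:\C\to Cl^{0,1}$ and $\iota^\flat:\C\to Cl^{1,0}$. The group $G$ acts trivially on $\s$ and on the Clifford algebras. We write $x\in\pi_0\cE(\C,\C)$ for the sign representation of $C_2$, and $j$ for the composite $Cl^{1,0}\to Cl^{1,1}\cong\operatorname{End}(\C^{1|1})\simeq\C$ in $\cE$.
\end{notn}

\subsection{Recollections}

\begin{prop}[Datta]\label{prop:input}
\hfill
\begin{enumerate}
\item The category $\cK$ is stable and presentable. It is the $\operatorname{Ind}_{\aleph_1}$-completion of a full subcategory $\cK^{\sep}$, which is closed under countable colimits and is a Dwyer-Kan localization of the separable $G$-$C^*$-algebras. Homotopy pullbacks of separable algebras become pullbacks in $\cK$. A homotopy invariant, $G$-stable, $!$-exact and countable sum preserving functor from separable algebras to a cocomplete stable $\infty$-category extends uniquely to a colimit preserving functor on $\cK$. The same holds for $\cE$, which is presentably symmetric monoidal under $\hot$.
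\item The trivial grading defines a symmetric monoidal, colimit preserving functor $\cK\to\cE$, which we omit from the notation. The functor $(-)_u:\cE\to\cK$ has $D\mapsto D\hot Cl^{0,1}=C(C_2,D)$ as both left and right adjoint. The unit of the first adjunction is the inclusion of the summand of $C(C_2,D)$ at $1\in C_2$, and the counit of the second is evaluation at $1$.
\item Let $F:\cE\to\Comod_{\cE}(\s)$, $A\mapsto\s\hot A$, be the cofree comodule functor. Its target is stable and presentable, and its essential image is $\cG$. The functor $F:\cE\to\cG$ is symmetric monoidal. We have
\[
\cG(FA,FB)\simeq\cE(\s\hot A,B),
\]
and $F$ acts on morphisms by precomposition with $\ev_0\hot1_A$. The composite $i:\cK\to\cE\to\cG$ is fully faithful.
\item There are fiber sequences
\[
\s\xrightarrow{\ev_0}\C\xrightarrow{\ \iota\ }Cl^{0,1},\qquad Cl^{1,0}\xrightarrow{\ j\ }\C\xrightarrow{\ p\ }\s
\]
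in $\cE$, with $\ev_0\circ p=1-x$ and $p\circ\ev_0=1+\alpha_\s$.
\item Let $G$ be trivial. The Bott class is an equivalence $F\C\to F(C_0(\R)\hot Cl^{0,1})$. If $e:F\C\to F\s$ corresponds to $1_\s\in\pi_0\cE(\s,\s)$, then $e$ and $F(\alpha_\s)e$ form a $\Z$-basis of $\pi_0\cG(F\C,F\s)=\hat K_0(\s)$. The functor $\cE(\C,-)$ is $C_2$-equivariant $K$-theory. We have $\pi_0\cK(\C,\C)=\Z$ and $\pi_0\cE(\C,\C)=\Z[x]/(x^2-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
All references are to \cite{Dat}. For Assertion 1, see Propositions 3.6, 3.34 and 3.58 and Lemma 4.3. For Assertion 2, see Section 3.5 and Theorem 3.62. For Assertion 3, see Definition 4.5, Remark 4.6 and Theorem 4.9. For Assertion 4, see Corollary 3.35, Proposition 5.20 and Lemmas 5.24 and 5.27. For Assertion 5, see Proposition 2.21 and Theorems 3.59, 4.8 and 4.14.
\end{proof}

We call an object of $\cE$ \emph{trivially graded} if it comes from $\cK$. A morphism of $\cE$ is a \emph{graded equivalence} if $F$ inverts it.

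\begin{lem}\label{lem:alpha}
The assignment $A\mapsto(A,\alpha_A)$ extends to a colimit preserving section $\cE\to\Fun(BC_2,\cE)$ of the forgetful functor. For a separable graded algebra $Y$ and $D\in\cK$, the action on $Y\hot D$ is induced by the action on $Y$.
\end{lem}

\begin{proof}
The grading is a natural action of $C_2$ on the objects of the ordinary category of graded algebras. So it defines a functor from separable graded algebras to $\Fun(BC_2,\cE)$. The four conditions of Proposition \ref{prop:input}.1 can be checked after forgetting the action, and hence this functor extends to $\cE$. The remaining claims hold naturally on separable algebras, and follow in general from the uniqueness of extensions.
\end{proof}

In particular, $\alpha$ is a natural automorphism of the identity of $\cE$.

\subsection{Some calculations with bimodules}
Kasparov's ungraded $G_2$-equivariant category maps to the homotopy category of $\cE$ by its universal property (\cite[Theorem 6.6]{Mey}). Consequently, a countably generated $G_2$-equivariant Hilbert bimodule between separable algebras, with left action by compact operators, defines a morphism in $\cE$. Direct sums give sums, and interior tensor products give composites.

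\begin{lem}\label{lem:transfer}
For every separable graded $G$-$C^*$-algebra $B$, the morphism $1+\alpha_B$ factors in $\cE$ through the trivially graded algebra $B\rtimes C_2$.
\end{lem}

\begin{proof}
Let $B^+\subseteq M_2(B)$ consist of the matrices with even diagonal entries and odd off-diagonal entries. The $G$-action and the Real structure are entrywise. Writing $b=b_0+b_1$ for the decomposition into even and odd parts, put
\[
\rho(b)=\begin{pmatrix}b_0&b_1\\ b_1&b_0\end{pmatrix},\qquad u=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $u\rho(b)u=\rho(\alpha_B(b))$, and $(\rho,u)$ identifies $B\rtimes C_2$ with $B^+$. We give $B^+$ the trivial grading.

Let $t:B\to B^+$ be given by the Hilbert $B^+$-module $B^+$, with left action $\rho$ and $C_2$-action $\xi\mapsto u\xi$. Let $q:B^+\to B$ be given by the Hilbert $B$-module $B^2$, with $C_2$-action $\gamma=\alpha_B\oplus(-\alpha_B)$ and left action by matrix multiplication. This left action commutes with $\gamma$. It is non-degenerate, since $B$ has an even approximate unit.

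The composite $qt$ is therefore given by $B^2$, with left action $\rho$ and $C_2$-action $u\gamma=\alpha_B\oplus\alpha_B$. The real orthogonal matrix $\frac1{\sqrt2}\begin{psmallmatrix}1&1\\1&-1\end{psmallmatrix}$ commutes with this $C_2$-action and conjugates $\rho(b)$ to $\operatorname{diag}(b,\alpha_B(b))$. Hence $qt=1+\alpha_B$.
\end{proof}

\begin{lem}\label{lem:clifford}
In $\cE$ we have
\[
j\circ\iota^\flat=1+x,\qquad \iota^\flat\circ j=1+\alpha_{Cl^{1,0}},\qquad x\hot1_{Cl^{0,1}}=\alpha_{Cl^{0,1}}.
\]
\end{lem}

\begin{proof}
The morphism $j$ is given by $\C^{1|1}$, with a Real orthonormal basis $v_0$ (even), $v_1$ (odd) such that $fv_0=v_1$ and $fv_1=-v_0$. Forgetting the action of $f$ gives the first identity.

The composite $\iota^\flat j$ is given by $\C^{1|1}\otimes Cl^{1,0}$. The Real even vectors $w_\pm=(v_0\otimes1\mp v_1\otimes f)/\sqrt2$ form an orthonormal basis of this right module, and $fw_\pm=\pm w_\pm f$. This proves the second identity.

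The class $x$ is the lower corner embedding $\C\to\operatorname{End}(\C^{1|1})$ followed by the inverse of the upper one. So $x\hot1$ is given by the bimodule $e_{21}\hot Cl^{0,1}\subseteq\operatorname{End}(\C^{1|1})\hot Cl^{0,1}$, where $e_{21}$ is the odd matrix unit. It is freely generated by the Real even unit vector $w=e_{21}\hot\varepsilon$, and the sign rule gives $\varepsilon w=-w\varepsilon$. This proves the third identity.
\end{proof}

\subsection{Ungraded objects attached to a graded one}

\begin{defi}
For $Y\in\cE$, let $[Y,-]:\cE\to\cK$ be the right adjoint of the colimit preserving functor $D\mapsto Y\hot D$, so that
\[
\cK(D,[Y,A])\simeq\cE(Y\hot D,A).
\]
For $A\in\cE$ we put
\[
UA:=[\s,A],\qquad A\rtimes C_2:=(A\hot Cl^{0,1})_u,\qquad A^\flat:=(A\hot Cl^{0,2})_u,\qquad\hat\alpha:=(1_A\hot\alpha_{Cl^{0,1}})_u.
\]
\end{defi}

The functor $[-,-]$ is exact in both variables. If $A$ is an algebra, then $A\rtimes C_2$ is the usual crossed product, with $\varepsilon$ as the implementing unitary, and $\hat\alpha$ is the dual action.

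\begin{prop}\label{prop:bracket}
\hfill
\begin{enumerate}
\item There are natural equivalences $[Cl^{0,1},A]\simeq A_u$, $[\C,A]\simeq A\rtimes C_2$ and $[Cl^{1,0},A]\simeq A^\flat$.
\item The functor $-\rtimes C_2$ is both right and left adjoint to $\cK\to\cE$. The unit $\eta_D:D\to D\rtimes C_2$ of the first adjunction and the counit $\pi_D:D\rtimes C_2\to D$ of the second satisfy $\pi_D(1-\hat\alpha)\eta_D=1$.
\item For a separable graded algebra $Y$ we have $[\alpha_Y,A]=[Y,\alpha_A]$. Moreover, $[x,A]=\hat\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
The first equivalence in Assertion 1 is Proposition \ref{prop:input}.2. Since $Cl^{1,0}\hot Cl^{0,1}\simeq\C$, tensoring with $Cl^{0,1}$ is an autoequivalence of $\cE$. Thus $[Y,A]\simeq[Y\hot Cl^{0,1},A\hot Cl^{0,1}]$, which gives the other two equivalences.

The first adjunction in Assertion 2 is the equivalence $[\C,A]\simeq A\rtimes C_2$. The second is
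\[
\cE(A,D)\simeq\cE(A\hot Cl^{0,1},D\hot Cl^{0,1})\simeq\cK(A\rtimes C_2,D).
\]
We have $D\rtimes C_2=D\oplus D$, and $\hat\alpha$ exchanges the summands. By Proposition \ref{prop:input}.2, $\eta_D$ and $\pi_D$ are the inclusion of and the projection onto the first summand. The formula follows.

For Assertion 3, Lemma \ref{lem:alpha} gives $\alpha_A\circ g=g\circ(\alpha_Y\hot1_D)$ for every $g:Y\hot D\to A$. This is the first claim. In particular, $(\alpha_A\hot1_{Cl^{0,1}})_u=[\C,\alpha_A]=1$. By Lemma \ref{lem:clifford} and the first claim, $[x,A]$ corresponds to
\[
[\alpha_{Cl^{0,1}},A\hot Cl^{0,1}]=(\alpha_A\hot\alpha_{Cl^{0,1}})_u=\hat\alpha.\qedhere
\]
\end{proof}

\section{Graded $KK^G_!$-theory is ungraded $KK^G_!$-theory}
Since $i:\cK\to\cG$ is fully faithful, we have to show that it is essentially surjective. We first do so up to retracts.

\subsection{A retraction}

\begin{lem}\label{lem:S}
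The morphism $(e,F(\alpha_\s)e):F\C\oplus F\C\to F\s$ is an equivalence. In particular, there is a morphism $d:F\s\to F\C$ with $de=1$ and $dF(\alpha_\s)e=0$.
\end{lem}

\begin{proof}
Equipping algebras with the trivial $G$-action preserves $\hot$ and the coalgebra $\s$, so it induces an additive functor between the homotopy categories of cofree comodules. We may thus assume that $G$ is trivial.

Rotate the first sequence in Proposition \ref{prop:input}.4 and apply the exact functor $F$. This gives a fiber sequence of comodules
\[
F(C_0(\R)\hot Cl^{0,1})\to F\s\xrightarrow{F(\ev_0)}F\C.
\]
The morphism $e$ is a section of $F(\ev_0)$, and the fiber is equivalent to $F\C$ by Bott periodicity. Hence $F\s\simeq F\C\oplus F\C$. Under this equivalence, the morphism in the statement is a $2\times2$ integer matrix. Its columns form a basis of $\Z^2$ by Proposition \ref{prop:input}.5, so it is invertible. Take $d$ to be the first component of the inverse.
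\end{proof}

\begin{prop}\label{prop:retract}
For every separable graded $G$-$C^*$-algebra $A$, the object $FA$ is a retract of $i((\s\hot A)\rtimes C_2)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:transfer} to $B=\s\hot A$, whose grading is $\alpha_\s\hot\alpha_A$. The composite
\[
FA\xrightarrow{e\hot1}F(\s\hot A)\xrightarrow{F(t)}i((\s\hot A)\rtimes C_2)\xrightarrow{F(q)}F(\s\hot A)\xrightarrow{d\hot1}FA
\]
equals
\[
(d\hot1)\bigl(1+F(\alpha_\s)\hot F(\alpha_A)\bigr)(e\hot1)=de\hot1+dF(\alpha_\s)e\hot F(\alpha_A).
\]
By Lemma \ref{lem:S}, this is the identity.
\end{proof}

\subsection{The equivalence}
The next theorem contains Theorem \ref{thm:main}.1. It also shows that there is no difference between using cofree comodules, as in \cite{Dat}, and using all comodules, as in \cite{BL}.

\begin{thm}\label{thm:equiv}
\hfill
\begin{enumerate}
\item Both functors $\cK\xrightarrow{i}\cG\subseteq\Comod_{\cE}(\s)$ are equivalences.
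\item There is a natural equivalence $iU\simeq F$. Hence $U$ is symmetric monoidal, preserves colimits, and inverts exactly the graded equivalences.
\item There is a natural equivalence $UA\simeq(\s\hot A)\rtimes C_2$. In particular, $U$ preserves separable objects.
\end{enumerate}
\end{thm}

\begin{proof}
We start with Assertion 1. Colimits of comodules are computed in $\cE$, and $\s\hot-$ preserves colimits. So $F$ and $i$ preserve colimits as functors to $\Comod_{\cE}(\s)$. As $i$ is fully faithful and $\cK$ is cocomplete, the essential image $\mathcal I$ of $i$ is closed under colimits. It is then closed under retracts, since a retract is the sequential colimit along the corresponding idempotent. By Proposition \ref{prop:retract}, $\mathcal I$ contains $FA$ for separable $A$. Separable objects generate $\cE$ under colimits, so $\mathcal I=\cG$.

The functor $i$ also preserves limits. Indeed, $F$ is a right adjoint, and so is $\cK\to\cE$ by Proposition \ref{prop:bracket}.2. Thus $\mathcal I$ is closed under limits. Every comodule is the totalization of its cobar resolution, whose terms are cofree (dualize \cite[Section 4.7.3]{HA}). Hence every comodule lies in $\mathcal I$.

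For Assertion 2, we have natural equivalences
\[
\cK(D,UA)\simeq\cE(\s\hot D,A)\simeq\cG(iD,FA).
\]
The Yoneda lemma gives $U\simeq i^{-1}F$. Both $i$ and $F$ are symmetric monoidal and preserve colimits.

For Assertion 3 it suffices to show that $\s$ is self-dual in $(\cE,\hot)$, for then $[\s,A]\simeq[\C,\s\hot A]$. We may again take $G$ to be trivial. The object $Cl^{0,1}$ is invertible, with dual $Cl^{1,0}$. So the fiber $\s$ of $\iota$ is dualizable, and its dual is the cofiber of $\iota^\vee:Cl^{1,0}\to\C$. By Proposition \ref{prop:input}.2, the group $\pi_0\cE(\C,Cl^{0,1})\cong\pi_0\cK(\C,\C)=\Z$ is generated by $\iota$. Duality and tensoring with $Cl^{1,0}$ both map this group isomorphically onto $\pi_0\cE(Cl^{1,0},\C)$. They send $\iota$ to $\iota^\vee$ and to $j$, respectively. Therefore $\iota^\vee=\pm j$, and its cofiber is $\s$ by Proposition \ref{prop:input}.4.
\end{proof}

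\section{The Dwyer-Kan localization of graded $C^*$-algebras}
By Lemma \ref{lem:alpha}, the functor $U$ lifts to
\[
\tilde U:\cE\to\Fun(BC_2,\cK),\qquad A\mapsto(UA,U\alpha_A).
\]
Under the equivalence $i$, the object $\tilde UA$ is $FA$ together with the action of its grading. The following argument is modeled on the identification of Borel equivariant spectra inside genuine ones; see for example \cite{MNN}.

\begin{prop}\label{prop:borel}
The functor $\tilde U$ has a fully faithful left adjoint $\Lambda$ and a fully faithful right adjoint $\Gamma$. The functor $\Lambda$ maps $\Fun(BC_2,\cK^{\sep})$ into $\cE^{\sep}$.
\end{prop}

\begin{proof}
The functor $U$ preserves limits by definition and colimits by Theorem \ref{thm:equiv}. So $\tilde U$ preserves both, and the adjoints exist by presentability.

For $D\in\cK$, let $D[C_2]$ denote the free $C_2$-object on $D$. Composing left adjoints gives $\Lambda(D[C_2])\simeq\s\hot D$. The unit $D[C_2]\to\tilde U(\s\hot D)$ is the equivariant extension of the unit $\nu:D\to U(\s\hot D)$, so its underlying morphism is
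\[
(\nu,\,U(\alpha_\s\hot1_D)\circ\nu):D\oplus D\to U(\s\hot D).
\]
Under $iU\simeq F$, the morphism $\nu$ becomes the morphism $iD\to F(\s\hot D)$ corresponding to the identity of $\s\hot D$. That is $e\hot1_{iD}$. The displayed morphism thus becomes $(e,F(\alpha_\s)e)\hot1_{iD}$, which is an equivalence by Lemma \ref{lem:S}.

Every $M\in\Fun(BC_2,\cK)$ is the geometric realization of its bar resolution, whose terms are free on finite sums of copies of the underlying object of $M$. Since $\tilde U\Lambda$ preserves colimits, the unit is an equivalence at $M$. So $\Lambda$ is fully faithful. In an adjoint triple, one outer functor is fully faithful if and only if the other is, so $\Gamma$ is fully faithful too. If the underlying object of $M$ is separable, the same resolution exhibits $\Lambda M$ as a countable colimit of separable objects.
\end{proof}

To compose two localizations, we need to represent morphisms by homomorphisms. The following is the usual calculus of fractions.

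\begin{lem}\label{lem:fraction}
Every morphism in the homotopy category of $\cE^{\sep}$ has the form $gw^{-1}$, where $g$ and $w$ are homomorphisms of separable graded $G$-$C^*$-algebras and $w$ is invertible in $\cE$.
\end{lem}

\begin{proof}
As $\cE^{\sep}$ is a Dwyer-Kan localization, every morphism is a finite composite of homomorphisms and inverses of homomorphisms. It therefore suffices to rewrite $w^{-1}g$ for homomorphisms $g:B\to C$ and $w:B'\to C$, with $w$ invertible in $\cE$. Form the homotopy pullback
\[
P=\{(b,\gamma,b')\in B\oplus C([0,1],C)\oplus B'\mid\gamma(0)=g(b),\ \gamma(1)=w(b')\},
\]
with projections $w':P\to B$ and $g':P\to B'$. It is a pullback in $\cE$. So $w'$ is invertible there, and $w^{-1}g=g'w'^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DK}]
By Theorem \ref{thm:equiv}.3 and Proposition \ref{prop:borel}, $\tilde U$ restricts to a functor $\cE^{\sep}\to\Fun(BC_2,\cK^{\sep})$ with a fully faithful left adjoint. It is therefore the Dwyer-Kan localization at the morphisms it inverts (dualize \cite[Proposition 5.2.7.12]{HTT}). These are the graded equivalences.

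The class $W$ contains every homomorphism that is invertible in $\cE$. So a functor on separable graded algebras which inverts $W$ factors uniquely through $\cE^{\sep}$. If a graded equivalence is written as $gw^{-1}$ as in Lemma \ref{lem:fraction}, then $g\in W$. Hence a functor on $\cE^{\sep}$ inverts the image of $W$ if and only if it inverts all graded equivalences. This identifies the localization. The last claim is the equivalence $iU\simeq F$.
\end{proof}

\section{Applications: the two fiber sequences}
In this section $A$ is any object of $\cE$. We work in $\cK$. The statements of Theorem \ref{thm:main} follow by applying $i$, which takes $UA$ to the object $FA$ represented by $A$ in the graded category.

\subsection{The sequences and their endomorphisms}

\begin{proof}[Proof of Assertions 2 and 3 of Theorem \ref{thm:main}]
Apply the exact functor $[-,A]$ to the two sequences of Proposition \ref{prop:input}.4. By Proposition \ref{prop:bracket}.1, we obtain natural fiber sequences
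\[
A_u\xrightarrow{\mathbf 1:=[\iota,A]}A\rtimes C_2\xrightarrow{\mathbf 2:=[\ev_0,A]}UA,\qquad
UA\xrightarrow{\mathbf 3:=[p,A]}A\rtimes C_2\xrightarrow{\mathbf 4:=[j,A]}A^\flat.
\]
By Theorem \ref{thm:equiv}, their images under $i$ are fiber sequences of the form (ABS) and (vD). The sequences \eqref{eq:old} are defined in \cite{Dat} by applying $\cE(-,A)$ to Proposition \ref{prop:input}.4. Since $\cK(\C,[Y,A])\simeq\cE(Y,A)$, this proves Assertion 2.

For Assertion 3, put $\mathbf 1^\flat:=[\iota^\flat,A]$. Proposition \ref{prop:input}.4, Lemma \ref{lem:clifford} and Proposition \ref{prop:bracket}.3 give
\begin{align*}
\mathbf 3\circ\mathbf 2&=[\ev_0\circ p,A]=[1-x,A]=1-\hat\alpha,\\
\mathbf 2\circ\mathbf 3&=[p\circ\ev_0,A]=[1+\alpha_\s,A]=1+U\alpha_A,\\
\mathbf 4\circ\mathbf 1^\flat&=[\iota^\flat\circ j,A]=[1+\alpha_{Cl^{1,0}},A]=1+\alpha_A^\flat,\\
\mathbf 1^\flat\circ\mathbf 4&=[j\circ\iota^\flat,A]=[1+x,A]=1+\hat\alpha.\qedhere
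\end{align*}
\end{proof}

\begin{rem}\label{rem:compare}
For compact $G$ and unital $A$, the map $\hat\alpha=[x,A]$ changes the sign of the $C_2$-action on a projective module. Thus the first two identities give formulas (a) and (b) of \cite[Theorem 1.1.3]{Dat}. Formulas (c) and (d) there involve $\mathbf 1$ in place of $\mathbf 1^\flat$, and so need an identification of $A^\flat$ with $A_u$. For complex algebras, the unital isomorphism $Cl^{1,0}\cong Cl^{0,1}$ identifies $\mathbf 1^\flat$ with $\mathbf 1$. For inner graded algebras, $\mathbf 4$ is split surjective, so the last identity determines $\mathbf 1^\flat$. By formula (d), it again agrees with $\mathbf 1$ on $K_0$.
\end{rem}

\subsection{Criteria for splitting}
A fiber sequence splits if its connecting map vanishes. Equivalently, its first map has a retraction, or its second map has a section. We denote the connecting maps of the two sequences by
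\[
\partial_A\in\pi_0\cK(UA,\Sigma A_u),\qquad\partial'_A\in\pi_0\cK(A^\flat,\Sigma UA),
\]
where $\Sigma$ is the suspension of the stable category $\cK$.

\begin{proof}[Proof of Assertion 4 of Theorem \ref{thm:main}]
Let $D\in\cK$. The morphism $\mathbf 2_D\circ\eta_D:D\to UD$ corresponds to $\ev_0\hot1_D$, that is, to the identity of $iD$. So it is an equivalence by Theorem \ref{thm:equiv}.2. By Assertion 3 and Proposition \ref{prop:bracket}.2,
\[
(\pi_D\circ\mathbf 3_D)\circ(\mathbf 2_D\circ\eta_D)=\pi_D(1-\hat\alpha)\eta_D=1.
\]
Hence $\pi_D\circ\mathbf 3_D$ is an equivalence too.

The sequence (ABS) splits if and only if there are $D\in\cK$ and $\sigma:D\to A\rtimes C_2$ such that $\mathbf 2_A\circ\sigma$ is an equivalence. By adjunction, the morphisms $\sigma$ are exactly those of the form $(g\rtimes C_2)\circ\eta_D$ with $g:D\to A$ in $\cE$. By naturality,
\[
\mathbf 2_A\circ\sigma=Ug\circ(\mathbf 2_D\circ\eta_D).
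\]
This is an equivalence if and only if $g$ is a graded equivalence.

Likewise, (vD) splits if and only if $r\circ\mathbf 3_A$ is an equivalence for some $r:A\rtimes C_2\to D$. By the other adjunction, the morphisms $r$ are exactly those of the form $\pi_D\circ(g\rtimes C_2)$ with $g:A\to D$. We conclude from $r\circ\mathbf 3_A=(\pi_D\circ\mathbf 3_D)\circ Ug$.
\end{proof}

An inner graded algebra is equivariantly Morita equivalent to a trivially graded one, so both of its sequences split. The next lemma leads to a converse at the prime $2$.

\begin{lem}\label{lem:acyclic}
If $N$ is the cofiber of a graded equivalence, then $2\cdot1_N$ is invertible in $\cE$.
\end{lem}

\begin{proof}
We have $FN\simeq0$, so $\s\hot N\simeq0$. By Proposition \ref{prop:input}.4, $(1-x)\hot1_N=0$ and $\iota\hot1_N$ is an equivalence. Then $\iota^{\hot8}\hot1_N$ is an equivalence as well. Now $Cl^{0,8}\cong\operatorname{End}(\C^{8|8})\simeq\C$, and this identifies the unit map $\iota^{\hot8}$ with $8(1+x)$. Therefore $16\cdot1_N=8(1+x)\hot1_N$ is invertible.
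\end{proof}

\begin{cor}\label{cor:two}
If \textup{(ABS)} or \textup{(vD)} splits, then for every $n\ge1$ the cofiber $A/2^n$ of $2^n\cdot1_A$ is equivalent in $\cE$ to a trivially graded object. If $2^n\cdot1_A=0$ in $\cE$ for some $n$, then each of the two sequences splits if and only if $A$ is equivalent in $\cE$ to a trivially graded object.
\end{cor}

\begin{proof}
Suppose that one of the sequences splits. Assertion 4 gives a graded equivalence $g$ between $A$ and some $D\in\cK$, and then $D\simeq UA$. The cofiber $N$ of $g$ satisfies $N/2^n\simeq0$ by Lemma \ref{lem:acyclic}. Hence $A/2^n\simeq D/2^n$. If $2^n$ annihilates $1_A$, then it annihilates $1_D$, and so $2^{2n}$ annihilates $1_N$. Then $N\simeq0$ and $g$ is an equivalence. The converse is immediate from Assertion 4.
\end{proof}

We say that the grading \emph{acts trivially} if $\tilde UA$ is equivalent to a constant functor $BC_2\to\cK$. The following proposition and example prove Assertion 5 of Theorem \ref{thm:main}.

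\begin{prop}\label{prop:trivial}
If \textup{(ABS)} or \textup{(vD)} splits, then the grading acts trivially. Conversely, if the grading acts trivially, then each of $\partial_A$ and $\partial'_A$ is either zero or contained in a subgroup isomorphic to $\Z/2^\infty$.
\end{prop}

\begin{proof}
For $D\in\cK$, the object $\tilde UD$ is constant with value $UD\simeq D$, by Lemma \ref{lem:alpha}. Since $\tilde U$ inverts graded equivalences, the first claim follows from Assertion 4.

For the converse, choose $D\in\cK$ and an equivalence $\tilde UA\simeq\tilde UD$. Then $U\alpha_A=1$, so $\mathbf 2\circ\mathbf 3$ is multiplication by the integer $2$. As $\partial_A\circ\mathbf 2=0$ and $\Sigma\mathbf 3\circ\partial'_A=0$, both $\partial_A$ and $\partial'_A$ have order at most two. An element of order two in a $2$-divisible group lies in a subgroup $\Z/2^\infty$. It thus suffices to show that each connecting map lies in a $2$-divisible subgroup.

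Put $P=\Lambda\tilde UA\simeq\Lambda\tilde UD$. The counits $h:P\to A$ and $g:P\to D$ are graded equivalences, because $\Lambda$ is fully faithful. Let $N$ be the cofiber of $g$. We have $\Sigma g_u\circ\partial_P=\partial_D\circ Ug=0$, so $\partial_P$ factors through $N_u\to\Sigma P_u$. Consequently $\partial_A=\Sigma h_u\circ\partial_P\circ(Uh)^{-1}$ lies in the image of a homomorphism
\[
\pi_0\cK(UA,N_u)\to\pi_0\cK(UA,\Sigma A_u).
\]
This image is $2$-divisible by Lemma \ref{lem:acyclic}.

Now put $Q=\Gamma\tilde UA\simeq\Gamma\tilde UD$. The units $h':A\to Q$ and $g':D\to Q$ are graded equivalences. Let $N'$ be the cofiber of $g'$. We have $\partial'_Q\circ(g')^\flat=\Sigma Ug'\circ\partial'_D=0$, so $\partial'_Q$ factors through $Q^\flat\to(N')^\flat$. Hence $\partial'_A=(\Sigma Uh')^{-1}\circ\partial'_Q\circ(h')^\flat$ lies in the image of the $2$-divisible group $\pi_0\cK((N')^\flat,\Sigma UA)$.
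\end{proof}

\begin{example}
We show that either sequence can split while the other does not. In both cases the grading acts trivially by Proposition \ref{prop:trivial}, so the proviso in Assertion 5 is needed for each sequence.

Let $G$ be trivial and $R=\pi_0\cE(\C,\C)=\Z[x]/(x^2-1)$. We have
\[
(1-x)\circ\ev_0=\ev_0\circ p\circ\ev_0=\ev_0\circ(1+\alpha_\s)=2\ev_0,
\]
so $F(x)=-1$. Let $T\in\cE^{\sep}$ be the colimit of $\C\xrightarrow{1+x}\C\xrightarrow{1+x}\cdots$. Then $FT\simeq0$.
\begin{enumerate}
\item Let $A$ be the fiber of $\C\to T$. Then $A\to\C$ is a graded equivalence, so (vD) splits and $UA\simeq\C$. If (ABS) split, there would be a graded equivalence $\C\to A$. The composite $y:\C\to A\to\C$ would satisfy $F(y)=\pm1$ and vanish in $K_0^{C_2}(T)=R[(1+x)^{-1}]$. The second condition forces $y\in\Z(1-x)$. So $F(y)$ is even, a contradiction.
\item The tower $(R,1+x)$ is pro-isomorphic to the tower $(\Z,2)$, on which $x$ acts as the identity. By the Milnor sequence, $\pi_0\cE(\Sigma^{-1}T,\C)$ contains $\lim^1(\Z,2)=\Z_2/\Z$, where $\Z_2$ denotes the $2$-adic integers. Choose $\theta$ of infinite order in this subgroup, and let $A$ be the cofiber of $\theta$. Then $\C\to A$ is a graded equivalence, so (ABS) splits. If (vD) split, there would be a composite $y=a+bx:\C\to A\to\C$ with $a-b=F(y)=\pm1$. Then $0=y\theta=(a+b)\theta$ with $a+b$ odd, a contradiction.
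\end{enumerate}
Both objects $A$ lie in $\cE^{\sep}$, so they are represented by separable graded $C^*$-algebras.
\end{example}

\section{Consequences for the classical bivariant $K$-theories}
In this section all algebras are separable. On such algebras, the homotopy category of $\cG$ is Kasparov's graded category for $!=\mathrm{se}$ (\cite[Section 7]{Mey}, \cite[Theorem 6.3 and Remark 6.30]{Dat}). For $!=\mathrm{ex}$, it is the graded $E$-category of Higson-Guentner (\cite{HG}, \cite[Theorem 6.29]{Dat}).

\subsection{Triangles and universal coefficients}

\begin{cor}\label{cor:tri}
The classical graded $KK^G$- and $E^G$-categories are equivalent to their full subcategories of trivially graded algebras. They are triangulated, and the exact triangles are the diagrams isomorphic to mapping cone triangles of graded equivariant homomorphisms.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:equiv}. We transport the triangulation along this equivalence. Mapping cone triangles of graded homomorphisms are exact, since they are exact in $\cE$ and $F$ is an exact functor. Conversely, every morphism of the graded category is isomorphic, as an arrow, to one that comes from $\cK^{\sep}$. By Lemma \ref{lem:fraction}, it is then isomorphic to a homomorphism. So every exact triangle is isomorphic to a mapping cone triangle.
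\end{proof}

Recall that the bootstrap class consists of the complex algebras that are $KK$-equivalent to commutative ones. It is closed under cones and contains the type I algebras. Its members are exactly the algebras satisfying the universal coefficient theorem, and they satisfy the K\"unneth theorem (\cite{RS}, \cite[Section 23]{Bla}).

\begin{cor}
Let $G$ be trivial and let $A$ be a complex graded algebra. The natural universal coefficient sequence
\[
0\to\operatorname{Ext}(\hat K_*(A),\hat K_{*+1}(B))\to\widehat{KK}(A,B)\to\operatorname{Hom}(\hat K_*(A),\hat K_*(B))\to0
\]
holds for all graded $B$ if and only if $(\s\hot A)\rtimes C_2$ is in the bootstrap class. In that case there is also an exact sequence
\[
0\to\hat K_*(A)\otimes\hat K_*(B)\to\hat K_*(A\hot B)\to\operatorname{Tor}(\hat K_*(A),\hat K_{*-1}(B))\to0.
\]
The condition holds if $A_u$ and $A\rtimes C_2$ are in the bootstrap class, and in particular if $A$ is of type I.
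\end{cor}

\begin{proof}
By Theorem \ref{thm:equiv}, these are the ungraded sequences for $UA$ and $UB$, and every ungraded algebra is equivalent to some $UB$. The last statement follows from (ABS). If $A$ is of type I, so is the subalgebra $A\rtimes C_2$ of $M_2(A)$.
\end{proof}

\subsection{A direct argument in Kasparov's category}
We end with a second proof that gradings can be removed in Kasparov's category. It is independent of \cite{Dat} and of the preceding sections. The $K$-groups of the crossed product below are, in the complex case, the twisted equivariant groups used by Rosenberg in \cite{Ros}, who also points out their description by Clifford algebras.

For a graded $G$-$C^*$-algebra $A$ with Real structure $\tau$, let $A'$ be the same $G$-$C^*$-algebra with the trivial grading and the Real structure $\tau\alpha_A$. In the complex case, put $A'=A_u$.

\begin{thm}
In Kasparov's graded $KK^G$-category, $A$ is isomorphic to the trivially graded algebra $C_0(\R,A')\rtimes C_2$, where $C_2$ acts by $\varphi\mapsto\alpha_A(\varphi(-\,\cdot\,))$.
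\end{thm}

\begin{proof}
To distinguish this action from the gradings, call the acting group $H$. Let $H$ act on $A'$ by $\alpha_A$, on the trivially graded algebra $C_0(\R)$ by reflection, and on all Clifford generators by $-1$.

Equivariant Bott periodicity (\cite[Section 5]{Kas81}) says that $C_0(\R)\hot Cl^{0,1}$ is $KK^H$-equivalent to $\C$. The action of $H$ on $Cl^{1,1}\cong\operatorname{End}(\C^{1|1})$ is conjugation by the grading operator, so this algebra is equivariantly Morita equivalent to $\C$. Tensoring with $Cl^{1,0}$ thus gives a $KK^H$-equivalence between $C_0(\R)$ and $Cl^{1,0}$.

We tensor this equivalence with $A'$ and apply descent for $H$. Descent preserves products and identities (\cite[Theorem 3.11]{Kas88}), and it carries the commuting action of $G$ along (compare \cite{CE}). We obtain a graded $KK^G$-equivalence
\[
C_0(\R,A')\rtimes H\sim B\rtimes H,\qquad B:=A'\otimes Cl^{1,0},
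\]
where the implementing unitary $u$ is even.

The multiplier projection $P=(1+u)/2$ of $B\rtimes H$ is even, Real and $G$-invariant. It is full, because conjugation by the unitary $1\otimes f$ takes it to $1-P$. So $B\rtimes H$ is graded $G$-Morita equivalent to its corner $P(B\rtimes H)P\cong B^H$.

Finally, $\sqrt{-1}\,f$ is an odd self-adjoint unitary. Hence
\[
A\to B^H,\qquad a_0+a_1\mapsto a_0\otimes1+a_1\otimes\sqrt{-1}\,f
\]
is an isomorphism of graded $G$-$C^*$-algebras. It respects the Real structures, since the conjugate of $a_1\otimes\sqrt{-1}\,f$ is $(-\tau(a_1))\otimes(-\sqrt{-1}\,f)$.
\end{proof}

\end{document}
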